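\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\begin{document}

\title{Finite families of hydrodynamic type systems closed under Laplace transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov described the quadruples of $3\times3$ systems in Riemann invariants on which all Laplace transformations are involutions, and posed the problem of finite closed families of $n\times n$ systems. We classify these families, locally and in the analytic category, for all $n\ge3$ and all periods. They correspond bijectively to data consisting of an algebraic curve with $n$ points whose differences are torsion, a sheaf of rank $d$ with additional structure, and $n(d-1)$ essential functions of one variable.

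The families with $S_{ij}^k=id$ are described by an explicit reduction of the $n$-wave system when $k=2$ or $n>k^2$. A closed family has at least $n$ members, and all families with at most $\binom n2+1$ members are listed. For $3\times3$ systems we find all lattices of periods.
\end{abstract}

\section{Introduction and the main results}

Let $n\ge3$, and let
\[
R^i_t=\lambda^i(R)R^i_x,\qquad i=1,\dots,n,\tag{1}
\]
be a semihamiltonian system with distinct characteristic velocities. Its commuting flows have velocities $w^i$ determined by the compatible system \cite{Ts}
\[
\p_jw^i=a_{ij}(w^j-w^i),\qquad a_{ij}=\frac{\p_j\lambda^i}{\lambda^j-\lambda^i},\qquad i\ne j,\tag{2}
\]
where $\p_j=\p/\p R^j$. The Laplace transformation $S_{ij}$ acts on solutions of (2) by
\[
W^i=w^j,\quad W^j=w^j+\frac{\p_jw^j}{a_{ij}-\p_j\ln a_{ji}},\quad
W^k=\frac{a_{ji}w^k-a_{ki}w^j}{a_{ji}-a_{ki}}\quad(k\ne i,j).\tag{3}
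\]
Ferapontov \cite{F} showed that $w=\lambda$ goes into the velocities of a new semihamiltonian system, that commuting flows go into commuting flows, and that
\[
S_{ij}S_{ji}=id,\qquad S_{ij}=S_{ik}S_{kj}=S_{kj}S_{ik}.\tag{4}
\]
For $m\in\Z^n$ put $|m|=\sum m_i$, and let $e_i$ be the standard basis. By (4), the iterated transforms $\Sigma(m)$ of a system $\Sigma(0)$ are labelled by the root lattice $Q=\{m:|m|=0\}$, with $S_{ij}\Sigma(m)=\Sigma(m+e_i-e_j)$.

We say that they form a \emph{closed family} if all $\Sigma(m)$ are defined, have distinct velocities and nonzero $a_{ij}$, and are finite in number. The \emph{period lattice} $\{\gamma:\Sigma(\gamma)=\Sigma(0)\}$ then has finite index $N$ in $Q$, equal to the number of members. All functions are holomorphic germs at $R=0$. The origin is a generic point, so the differences of velocities, the $a_{ij}$ and the denominators in (3) do not vanish there.

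The case $n=3$, $S_{ij}^2=id$ was solved in \cite{F}. That paper poses the problem of describing closed families for any $n$, in particular those with $S_{ij}^k=id$, and suggests that they should lead to integrable reductions of the $n$-wave system. Periodic linear systems were considered in \cite{KT}, and terminating Laplace sequences of hydrodynamic type systems in \cite{Ag}. In two variables, cyclic chains of Schr\"odinger operators are algebro-geometric if the coefficients are also smooth and doubly periodic \cite{NV}. We know of no classification of closed families for $n\geq3$ beyond \cite{F}. We show that for $n\ge3$ closedness alone produces an algebraic curve.

\medskip
\emph{Spectral data} consist of the following.

(a) An integral projective curve $C$, distinct smooth points $P_1,\dots,P_n$, and a point $O$ of $C^\circ=C\setminus\{P_1,\dots,P_n\}$. Let $\Pi\subset Q$ consist of those $\mu$ for which there is an invertible regular function $f_\mu$ on $C^\circ$ of order $\mu_i$ at each $P_i$. We require $\Pi$ to have finite index, and normalise $f_\mu(O)=1$.

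(b) A torsion-free sheaf $E$ of rank $d$ on $C$, a complete flag in its fibre at each $P_i$, and two linear forms $\ell_0,\ell_1$ on its fibre $E|_O$.

(c) Nonvanishing functions $\alpha_{i,k}(R^i)$, where $1\le i\le n$ and $k\in\Z/d$.

\medskip
Fix at each $P_i$ a local parameter $z$ and a frame $\epsilon_0,\dots,\epsilon_{d-1}$ in which the flag is formed by the spans of $\epsilon_k,\dots,\epsilon_{d-1}$. Put $\epsilon_{k+d}=z\epsilon_k$. The order $\ord_i$ of a section is the least $k$ for which $\epsilon_k$ occurs in its expansion. Let $E_m$ be the sheaf of meromorphic sections, regular on $C^\circ$, with $\ord_i\ge m_i$ for all $i$. The data are \emph{nondegenerate} if

\smallskip
(N1) $H^0(E_m)=H^1(E_m)=0$ for $|m|=0$;

(N2) $\ell_0\neq0$ on $H^0(E_p)$ for $|p|=-1$, and $(\ell_0,\ell_1):H^0(E_q)\to\C^2$ is bijective for $|q|=-2$.

\smallskip\noindent
These are finitely many conditions, since $f_\mu$ identifies $E_m$ with $E_{m+d\mu}$. The data are \emph{$\Gamma$-minimal} for a sublattice $\Gamma$ if $\Gamma\subset d\Pi$ and the functions $f_{\gamma/d}$, $\gamma\in\Gamma$, generate the ring $\C[C^\circ]$.

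Define matrices $\Phi_i(R^i,z)$ by
\[
\p_i\Phi_i=\Phi_iJ_i,\qquad \Phi_i|_{R^i=0}=1,\qquad J_i\epsilon_k=\alpha_{i,k}\epsilon_{k-1}.\tag{5}
\]
For $|p|=-1$ we look for a holomorphic section $\psi_p(R)$ of $E$ over $C^\circ$ such that each $\Phi_i^{-1}\psi_p$ is meromorphic at $P_i$ and
\[
\ord_i(\Phi_i^{-1}\psi_p)\ge p_i,\qquad \ell_0(\psi_p)=1.\tag{6}
\]

\begin{theorem}
1. For nondegenerate data the sections $\psi_p$ exist and are unique. The systems $\Sigma(m)$ with velocities $\lambda^j=\ell_1(\psi_{m-e_j})$ form a closed family, whose period lattice contains $d\Pi$.

2. Let $\Gamma\subset Q$ have finite index. Fix one representative, with local parameters and frames, in each isomorphism class of (a), (b). Then the construction is a bijection from nondegenerate $\Gamma$-minimal data onto the systems $\Sigma(0)$ that generate closed families with period lattice containing $\Gamma$.

3. In this bijection (a) and (b) are determined by the values of the velocities of the members of the family at $R=0$.
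\end{theorem}

Take for $\Gamma$ the whole period lattice, and call the corresponding $d$ the \emph{rank} of the family. Then $\Gamma=d\Pi$, so $d^{n-1}$ divides $N$. A change of $R^i$ multiplies all $\alpha_{i,k}$ by a common factor. Hence, up to changes of Riemann invariants, the family is determined by $N$ numbers and $n(d-1)$ arbitrary functions of one variable.

If $\Gamma$ lies in no $dQ$ with $d\ge2$, the rank is one. We may then take $\Phi_i=\exp(R^i/z)$, and the family is finite-gap. In rank one the curve is singular at $O$, because (N2) requires $\dim E|_O\ge2$.

The next theorem gives the reductions anticipated in \cite{F}. Let $d\ge2$ and let $z_1,\dots,z_n$ be distinct constants. Consider vectors $u_i(R)\in\C^d$ and covectors $v_i(R)$ satisfying
\begin{gather*}
\p_iu_j=\beta_{ij}u_i,\qquad \p_iv_j=\beta_{ji}v_i,\qquad
\beta_{ij}=\frac{\langle v_i,u_j\rangle}{z_i-z_j},\qquad i\ne j,\tag{7}\\
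\langle v_i,\p_i^su_i\rangle=\delta_{s,d-1},\qquad 0\le s\le d-1.\tag{8}
\end{gather*}

\begin{theorem}
1. The $\beta_{ij}$ solve the $n$-wave system $\p_l\beta_{ij}=\beta_{il}\beta_{lj}$. A solution of (7), (8) is determined by the restrictions of the $u_i$ to the $R^i$-axes, which are arbitrary curves with nonzero Wronskian. If their osculating flags at the origin and the forms $\ell_0,\ell_1$ are generic, the velocities $\lambda^j=\ell_1(u_j)/\ell_0(u_j)$ generate a closed family with period lattice $dQ$.

2. Suppose that $k=2$, or $k=3$ and $n\ge4$, or $n>k^2$. After a change of Riemann invariants, every closed family with $S_{ij}^k=id$ for all $i,j$ is generated by $\lambda^j=\ell_1(u_j)/\ell_0(u_j)$ for a solution of (7), (8), with $d$ dividing $k$.

3. For $k=2$ the family has exactly $2^{n-1}$ members, and
\[
\p_i\lambda^i\,\p_i\lambda^j=\frac{(\lambda^i-\lambda^j)^2}{z_j-z_i},\qquad i\ne j.\tag{9}
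\]
\end{theorem}

For $n=3$ and $(z_1,z_2,z_3)=(0,\mu,\mu-1)$, a rescaling of the $R^i$ turns (9) into equations (23) of \cite{F}.

\medskip\noindent
{\bf Example.} Let $\zeta_1,\dots,\zeta_n$ be distinct roots of unity and
\[
\lambda^j=\zeta_j\exp(R^1+\dots+R^n).\tag{10}
\]
Here $a_{ij}=\zeta_i/(\zeta_j-\zeta_i)$, and by (3) the transformation $S_{ij}$ multiplies all velocities by $\zeta_j/\zeta_i$. So (10) generates a closed family. We call it \emph{exponential}, together with its images under changes of Riemann invariants and constant fractional linear transformations of the velocities. A real form is $\lambda^j=\tan(R^1+\dots+R^n+\pi k_j/N)$, with integers $k_j$ distinct modulo $N$.

\begin{theorem}
1. A closed family of $n\times n$ systems with $N$ members exists if and only if $N\ge n$. If $N\le\binom n2+1$, the family is exponential, or else $n=3$ and it is a quadruple with $S_{ij}^2=id$.

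2. Let $n=3$. A sublattice $\Gamma\subset Q$ of finite index is the period lattice of a closed family if and only if it contains no root $e_i-e_j$ and $Q/\Gamma\not\cong\Z/2\times\Z/4$.
\end{theorem}

Thus $3\times3$ systems admit a closed triple and, besides the quadruples of \cite{F}, exactly one more quadruple up to renumbering and the above equivalences.

The sections $\psi_p$ are Baker--Akhiezer functions of higher rank. The idea of prescribing their singularities by ordinary differential equations with arbitrary coefficients is due to Krichever and Novikov \cite{KN}. Singular curves and torsion-free sheaves enter as in Mumford \cite{Mu}, and the functions (c) are recovered by Birkhoff factorisation as in \cite{DPW}. For the root lattice picture of Laplace transformations see \cite{DMMMS}.

Theorem 1 is proved in sects.~2--4. Sect.~5 treats existence and exact periods, and Theorems 2 and 3 are proved in sects.~6 and 7. We work over $\C$ and do not classify real forms.

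\section{Laplace transformations of commuting flows}

Consider a closed family. Let $\mathcal R$ be the ring of holomorphic germs at $R=0$. Let $M$ be the $\mathcal R$-module of linear differential expressions in $w^1,\dots,w^n$, taken modulo system (2) for $\Sigma(0)$. In (2) each $w^i$ can be prescribed arbitrarily on the $i$-th coordinate line through any point \cite{Ts}. Hence $M$ is free, with basis $\p_i^sw^i$, $s\ge0$.

Formulas (3) express the flows of $\Sigma(m)$ through those of $\Sigma(0)$. The result does not depend on the path, as one sees by applying (4) to the velocities $\lambda+\varepsilon w$. Since $W^i=w^j$, the $j$-th velocity of a flow of $\Sigma(m)$ depends only on $p=m-e_j$. Denote it by $w_p\in M$, and define the functions $\lambda_p$ in the same way. Equations (2) become
\[
\p_iw_p=a_{ji}(p+e_j)\,(w_{p+e_j-e_i}-w_p),\qquad |p|=-1,\quad j\ne i,\tag{11}
\]
where $a_{ji}(m)$ belongs to $\Sigma(m)$. Laplace transformations are invertible, so for every $m\in Q$ the elements $\p_i^sw_{m-e_i}$ form a basis of $M$.

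Let $F_i^k$ be the span of all $w_p$ with $p_i\ge k$. By (11), $\p_iF_i^k\subset F_i^{k-1}$, and $\p_jF_i^k\subset F_i^k$ for $j\ne i$.

\begin{lemma}
For $m\in Q$ and $k\le m_i$, a basis of $F_i^k$ is formed by the elements $\p_j^sw_{m-e_j}$ with $j\ne i$, $s\ge0$, and $\p_i^sw_{m-e_i}$ with $0\le s<m_i-k$.
\end{lemma}

\begin{proof}
These elements lie in $F_i^k$. Let $B^k$ be their span. By (2), for $j\ne l$ the element $\p_j\p_l^sw_{m-e_l}$ is a combination of $w_{m-e_j}$ and of $\p_l^tw_{m-e_l}$ with $t\le s$. Hence $\p_iB^k\subset B^{k-1}$, and $\p_jB^k\subset B^k$ for $j\ne i$.

Given $p$, choose $l$ with $p_l<m_l$, taking $l=i$ if possible. Join $m-e_l$ to $p$ by steps $e_j-e_{j'}$ along which every coordinate is monotone. By (11), each such step applies a first order operator in $\p_{j'}$. Counting the steps with $j'=i$ gives $w_p\in B^{\min(p_i,m_i)}$.
\end{proof}

The lemma has the following consequences.

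\smallskip
(P1) $F_i^k/F_i^{k+1}$ is free of rank one and is generated by any $w_p$ with $p_i=k$. The operator $\p_i$ maps it isomorphically onto $F_i^{k-1}/F_i^k$.

(P2) For $m\in\Z^n$ the module $M_m=\bigcap_iF_i^{m_i}$ is free of rank $\max(0,-|m|)$. In particular $\bigcap_kF_i^k=0$ for each $i$.

\smallskip\noindent
To obtain (P2), apply the lemma at a point $m'\in Q$ with $m'\ge m$ if $|m|\le0$, and with $m'\le m$ otherwise.

Let $V$ be the fibre of $M$ at $R=0$. The same bases describe the induced filtrations of $V$, whose order functions we denote by $\ord_i$. Their graded pieces are one-dimensional, and $\dim V_m=\max(0,-|m|)$.

\section{Closed families from spectral data}

We prove part 1 of Theorem 1. Let $H_m(R)$ be the space of holomorphic sections $\psi$ of $E$ over $C^\circ$ with $\ord_i(\Phi_i^{-1}\psi)\ge m_i$ for all $i$. It is the space of global sections of the sheaf obtained by regluing $E_m$ with the matrices $\Phi_i$. These sheaves form a flat holomorphic family of Euler characteristic $-|m|$.

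Multiplication by $f_\mu$ identifies $H_m$ with $H_{m+d\mu}$. So, by semicontinuity, (N1) persists for all $m\in Q$ on one neighbourhood of $R=0$. It follows that $H^1$ vanishes whenever $|m|\le0$. By Grauert's theorem \cite{GR}, the spaces $H_m(R)$ then form a holomorphic bundle of rank $-|m|$.

With (N2) this gives unique sections $\psi_p$, and $\psi_{p+d\mu}=f_\mu\psi_p$. The orders in (6) are exact, because $H_{p+e_i}=0$. Hence $\psi_{q+e_i},\psi_{q+e_j}$ is a basis of $H_q$ for $|q|=-2$, and (N2) shows that the velocities of each $\Sigma(m)$ are distinct.

By (5), $\p_i$ lowers the order of $\Phi_i^{-1}\psi$ by exactly one and does not lower the other orders. Thus $\p_i\psi_p$ lies in the plane $H_{p-e_i}$ and is not a multiple of $\psi_p$. It is annihilated by $\ell_0$, so
\[
\p_i\psi_p=c\,(\psi_{p+e_j-e_i}-\psi_p),\qquad c\ne0,\tag{12}
\]
where $c$ depends on $i,j,p$ and $R$.

Fix $m\in Q$ and write $\psi^j=\psi_{m-e_j}$. Then (12) reads $\p_i\psi^j=a_{ji}(\psi^i-\psi^j)$. Applying $\ell_1$ shows that the $a_{ji}$ are the coefficients (2) of $\Sigma(m)$. The $\psi^j$ are linearly independent, as their orders show. Cross-differentiation therefore gives the semihamiltonian conditions.

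It remains to check (3). Fix $i$, let $[\psi]_k$ be the coefficient of $\epsilon_k$ in $\Phi_i^{-1}\psi$, and put $b=[\psi^i]_{m_i-1}\ne0$. From (12),
\[
\alpha_{i,m_i}[\psi^j]_{m_i}=a_{ji}b\qquad(j\ne i).
\]
So the nonzero section $a_{ji}\psi^k-a_{ki}\psi^j$ lies in $H_{m+e_i-e_j-e_k}$. Applying $\ell_0$, we find that it equals $(a_{ji}-a_{ki})\psi_{m+e_i-e_j-e_k}$. This is the third formula in (3).

Next, $\p_j\psi^j=c(\psi_{m+e_i-2e_j}-\psi^j)$ by (12). Computing $[\p_i\p_j\psi^j]_{m_i-1}$ in the two possible orders gives
\[
-c\,a_{ji}b=(\p_ja_{ji}-a_{ij}a_{ji})b .
\]
Hence $c=a_{ij}-\p_j\ln a_{ji}$, which is the second formula in (3). The first holds by definition. Finally $\ell_1(\psi_{p+d\mu})=\ell_1(\psi_p)$, so $d\Pi$ consists of periods. \qed

\medskip\noindent
{\bf Remark.} The sections $\p_i^s\psi_{-e_i}$ have orders $-1-s$ at $P_i$ and nonnegative orders at the other points. Since $H_0=0$, they form a basis of $\bigcup_mH_m$. Thus $w_p\mapsto\psi_p$ identifies $M$ with the module of holomorphic families in $\bigcup_mH_m$, together with its derivations and filtrations. In particular $V=H^0(C^\circ,E)$.

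\section{Spectral data of a closed family}

Grade the $d\times d$ matrix Laurent series in $z$ by the amount by which they shift the index of $\epsilon_k$. Let $\mathfrak g_{\ge s}$ and $\mathfrak g_{<s}$ denote the corresponding subspaces. Let $G_+$ be the group of invertible elements of the algebra $\mathfrak g_{\ge0}$; these preserve orders.

\begin{lemma}
Let $\Psi(R,z)$ be holomorphic for small $R$ and small $z\neq0$, with $\Psi(0,z)\in G_+$. Suppose that $\Psi^{-1}\p_j\Psi\in\mathfrak g_{\ge0}$ for $j\ne i$, and that $\Psi^{-1}\p_i\Psi\in\mathfrak g_{\ge-1}$ has invertible component of degree $-1$. Then $\Psi=\Phi_i\Xi$, where $\Xi\in G_+$ and $\Phi_i$ is given by (5) for uniquely determined $\alpha_{i,k}(R^i)$.
\end{lemma}

\begin{proof}
The Wiener algebra of matrix functions on a small circle is the direct sum of the closed subalgebras $\mathfrak g_{<0}$ and $\mathfrak g_{\ge0}$. By the inverse function theorem, $\Psi(R)\Psi(0)^{-1}$ has a Birkhoff factorisation for small $R$. So $\Psi=\Phi\Xi$ with $\Phi\in1+\mathfrak g_{<0}$ and $\Xi\in G_+$. The factors are unique and holomorphic in $R$, and $\Phi(0)=1$. In the identity
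\[
\Phi^{-1}\p_j\Phi=\Xi(\Psi^{-1}\p_j\Psi)\Xi^{-1}-\p_j\Xi\,\Xi^{-1}
\]
the left side lies in $\mathfrak g_{<0}$. Hence it vanishes for $j\ne i$, and is invertible of pure degree $-1$ for $j=i$. This is (5). Every solution of (5) lies in $1+\mathfrak g_{<0}$, which gives uniqueness.
\end{proof}

We now prove parts 2 and 3 of Theorem 1. Consider a closed family whose period lattice contains $\Gamma$.

\medskip\noindent
{\bf 1. The curve.} For $\gamma\in\Gamma$ the rule $T_\gamma w_p=w_{p+\gamma}$ defines an automorphism of $M$ commuting with all $\p_j$, because $\Sigma(\gamma)=\Sigma(0)$. Let $A$ be the commutative $\C$-algebra generated by the $T_\gamma$.

Fix $i$, and let $\widehat M$ be the completion of $M$ in the filtration $F_i$. It contains $M$ by (P2), and $\p_i$ is invertible on it by (P1). Choose $x=w_p$ with $p_i=0$. Every element of $\widehat M$ is uniquely of the form $Lx$, where $L$ is a formal pseudodifferential operator in $\p_i$ with coefficients in $\mathcal R$. For $0\ne f\in A$ write
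\[
fx=L_fx,\qquad L_f=\sigma_f\,\p_i^{-\nu_i(f)}+\text{lower terms},\qquad\sigma_f\ne0 .
\]
Then $f(Lx)=LL_fx$, so the operators $L_f$ commute. For $f=T_\gamma$ we have $\nu_i(f)=\gamma_i$, and $\sigma_f$ is a unit.

For $j\ne i$ we have $\p_jx=Bx$ with $B$ of order at most zero. Since $f$ commutes with $\p_j$, we get $\p_jL_f=[B,L_f]$, and so $\p_j\sigma_f=0$. Now take $T=T_\gamma$ with $\gamma_i\ne0$. The leading term of $[L_f,L_T]=0$ gives
\[
\gamma_i\,\sigma_T\,\p_i\sigma_f=\nu_i(f)\,\sigma_f\,\p_i\sigma_T .
\]
Therefore $\sigma_f$ is a nonzero constant times $\sigma_T^{\nu_i(f)/\gamma_i}$, and in particular a unit. It follows that $A$ is a domain, that $\nu_i$ is a valuation, and that
\[
\ord_i(fy)=\nu_i(f)+\ord_iy,\qquad y\in V.\tag{13}
\]
So $V$ is a torsion-free $A$-module. It is generated by finitely many $w_p$.

Put ${\bf 1}=(1,\dots,1)$. The map $f\mapsto fw_p$ embeds the span of all $T_\gamma$ with $\max|\gamma_i|\le r$ into $V_{p-r{\bf 1}}$, which has dimension $nr+1$. Thus $A$ has at most linear growth. It is not $\C$, so $C^\circ=\operatorname{Spec}A$ is an integral curve. Let $K$ be its function field, and complete it to $C$ by adding smooth points.

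Each $\nu_i$ equals $d_i\ord_{P_i}$ for an integer $d_i>0$ and a point $P_i$. This point is at infinity, since some $T_\gamma$ has a pole there. The $P_i$ are distinct, because the forms $\gamma\mapsto\gamma_i$ are not proportional. If there were another point at infinity, the Riemann--Roch theorem would give $0\ne f\in A$ vanishing at all $P_i$. Then $fw_p\in V_{p+{\bf 1}}=0$, which is impossible.

\medskip\noindent
{\bf 2. The sheaf.} Let $d=\dim_K(V\otimes K)$. Elements of orders $0,\dots,d_i-1$ are $K$-independent by (13), so $d_i\le d$. Conversely, take $K$-independent elements $y_1,\dots,y_d$ in some $V_m$. Multiply them by the functions whose only pole is $P_i$, of order at most $r$. This gives $dr+O(1)$ independent elements of $V_{m-rd_ie_i}$, a space of dimension $d_ir+O(1)$. Hence $d_i=d$ for all $i$. Consequently $\Gamma\subset d\Pi$, and $T_\gamma$ is a multiple of $f_{\gamma/d}$.

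Extend the $A$-module $V$ to a sheaf $E$ on $C$, taking as stalk at $P_i$ the elements of $V\otimes K$ with $\ord_i\ge0$. Any elements of orders $0,\dots,d-1$ form a frame of this stalk, and they define the flag. Then $H^0(E_m)=V_m$. For very negative $m$ the group $H^1$ vanishes, so $\chi(E_m)=-|m|$ for these, and hence for all, $m$. This gives (N1).

The solutions $w=1$ and $w=\lambda$ of (2) define $\Gamma$-invariant forms on $V$,
\[
\ell_0(w_p)=1,\qquad \ell_1(w_p)=\lambda_p(0).
\]
Therefore $T_\gamma\mapsto1$ is a point $O$ of $C^\circ$, and $\ell_0,\ell_1$ factor through $E|_O$. Condition (N2) holds because the velocities are distinct. We have obtained $\Gamma$-minimal nondegenerate data (a), (b).

\medskip\noindent
{\bf 3. The functional parameters.} Define $\tau:M\to V[[R]]$ by Taylor's formula,
\[
\tau(y)=\sum_\kappa\frac{R^\kappa}{\kappa!}\,(\p^\kappa y)|_{R=0}.
\]
This map commutes with $\mathcal R$, $A$ and all $\p_j$. Put $\varphi_p=\tau(w_p)$. Then $\ell_0(\varphi_p)=1$ and $\ell_1(\varphi_p)=\lambda_p(R)$.

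Fix $i$ and use the chosen local parameter and frame at $P_i$. We have $\varphi_{p+\gamma}=f_{\gamma/d}\varphi_p$. So (11) is a finite linear system for the $\varphi_p$, with coefficients holomorphic in $R$ and in $z\ne0$. Integration along rays in $R$ shows that the series $\varphi_p$ converge for small $R$ and small $z\ne0$.

Nonzero elements of $A$ are invertible on $\widehat M$ and shift the filtration by $\nu_i$. Hence the completion $\C((z))$ of $K$ acts on $\widehat M$, with $z$ shifting the filtration by $d$. The map $\tau$ extends to $\widehat M$ and commutes with $z$, because it lowers the order by at most $\kappa_i$ in the coefficient of $R^\kappa$.

Choose $x_0,\dots,x_{d-1}$ among the $w_p$, with $p_i=0,\dots,d-1$ respectively. The elements $z^lx_s$ generate all graded pieces of $\widehat M$. Expand $\p_jx_s$ and $w_p$ in these elements and apply $\tau$. By (P1), the matrix $\Psi=(\tau x_0,\dots,\tau x_{d-1})$ satisfies the hypotheses of Lemma 2, and $\Psi^{-1}\varphi_p$ has order $p_i$. Lemma 2 now yields functions $\alpha_{i,k}$ for which $\ord_i(\Phi_i^{-1}\varphi_p)\ge p_i$.

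Let $\psi_p$ be the sections constructed from these data in sect.~3. The Taylor coefficients of $\Phi_i$ are polynomials in $z^{-1}$. So the Taylor series of $\psi_p$ lies in $V[[R]]$, and like $\varphi_p$ it satisfies (6). Since $\Phi_i(0)=1$, a lowest nonzero coefficient of $\psi_p-\varphi_p$ would lie in $V_p$ and be annihilated by $\ell_0$. This contradicts (N2). Hence $\psi_p=\varphi_p$, and the data reproduce the given family.

\medskip\noindent
{\bf 4. Uniqueness.} Start with $\Gamma$-minimal data. By the Remark in sect.~3, steps 1 and 2 return (a) and (b) up to isomorphism. This isomorphism is unique. Indeed, an automorphism of (a) fixes the generators $f_{\gamma/d}$, and an automorphism of (b) fixes the sections $\psi_p(0)$, which span $V$. The functions $\alpha_{i,k}$ are recovered by the uniqueness in Lemma 2. This proves part 2.

For $|q|=-2$, the linear relations in $V$ among $w_{q+e_1},\dots,w_{q+e_n}$ are those among the vectors $(1,\lambda_{q+e_j}(0))$, by (N2). These relations express any $w_p$ with $p\ge m$ through those which also have $p_j=m_j$ for all $j\ge3$. The latter are independent in $V$, since their orders at $P_1$ differ. So these relations generate all relations in $V$. Thus the numbers $\lambda_p(0)$ determine $V$, its filtrations, the $T_\gamma$ and $\ell_0,\ell_1$. This proves part 3. \qed

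\section{Existence and exact periods}

In this section the data need not be minimal. A \emph{$\gamma$-shift} is an automorphism of $E|_{C^\circ}$ that raises each $\ord_i$ by exactly $\gamma_i$.

\begin{lemma}
Every period $\gamma$ of the family defined by nondegenerate data gives a $\gamma$-shift $\theta$ preserving $\ell_0$ and $\ell_1$. If $E$ is locally free and $\theta$ is scalar on $E|_O$, then $\gamma\in d\Pi$.
\end{lemma}

\begin{proof}
By the Remark in sect.~3, functions $g\in\C[C^\circ]$ act on $M$. Both $g$ and $T_\gamma$ commute with $T_{d\mu}$ for $\mu\in\Pi$. Choose $\mu_1\ne0$ and represent these maps by pseudodifferential operators in $\p_1$, as in sect.~4. By Schur's theorem, the centraliser of an operator of nonzero order with invertible leading coefficient is commutative (see \cite{Mu}). So $T_\gamma$ commutes with $g$, and induces the required $\theta$ on $V$.

Some power $\theta^r$ equals a function $f_\mu$. If $\theta$ is scalar on $E|_O$, it is the identity there, because it preserves $\ell_0$. Near $O$ the operator $\eta=\theta f_\mu^{-1/r}$ satisfies $\eta^r=1$, and $1+\eta+\dots+\eta^{r-1}$ is invertible. So $\eta=1$. Thus $\theta=d^{-1}\operatorname{tr}\theta$ near $O$, and hence everywhere. It is an invertible function on $C^\circ$, which means that $\gamma\in d\Pi$.
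\end{proof}

We use the following standard fact.

\smallskip
($*$) If $\mathcal F$ is a torsion-free sheaf of rank one with $\chi(\mathcal F)=0$ on an integral projective curve, then $H^0(\mathcal F\otimes\mathcal N)=0$ for general $\mathcal N\in\Pic^0$.

\smallskip\noindent
To see this, add smooth points until $H^1$ vanishes, subtract as many general points, and use semicontinuity.

\begin{lemma}
Let data (a) and $d\ge2$ be given, and let $E$ be a sum of $d$ general line bundles with $\chi=0$. For generic flags and generic $\ell_0,\ell_1$ the data are nondegenerate. For all functions (c) the period lattice is then exactly $d\Pi$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the ideal of $O$. The conditions $H^0(E_m)=0$ for $|m|=0$ and $H^0(\mathfrak mE_q)=0$ for $|q|=-2$ are finite in number. Each is open on the irreducible variety of flags, so it suffices to satisfy them one at a time.

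Take flags given by cyclic orderings of the summands $\mathcal L_s$. Let each ordering start where the modification at the preceding point stops. Then $E_m=\bigoplus\mathcal L_s(-D_s)$, where the degrees of the $D_s$ differ by at most one and add up to $|m|$. For $|m|=0$ they all vanish. For $|m|=-2$ two of them equal $-1$ and the others vanish. In both cases ($*$) gives the required vanishing. So (N1) holds and each $H^0(E_q)$ embeds in $E|_O$. Generic $\ell_0,\ell_1$ then satisfy (N2).

A $0$-shift acts by a scalar on each line $H^0(E_p)$. Each plane $H^0(E_q)$ contains $n\ge3$ such lines, all distinct, so these scalars coincide. Hence a $\gamma$-shift, if it exists, is unique up to a factor. Up to factors, its action on $E|_O$ depends only on $\gamma$ modulo $d\Pi$. Choose $\ell_0$ so that it is not an eigenvector of any of the finitely many nonscalar operators obtained in this way, and apply Lemma 3.
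\end{proof}

\section{Families of period $k$. Reductions of the $n$-wave system}

{\bf Proof of part 1 of Theorem 2.} By (7), for distinct $i,j,l$,
\[
(z_i-z_j)\p_l\beta_{ij}=\beta_{il}\langle v_l,u_j\rangle+\beta_{lj}\langle v_i,u_l\rangle=(z_i-z_j)\beta_{il}\beta_{lj}.
\]
So (7) is compatible. By Darboux's theorem \cite{D}, it has a unique solution with prescribed $u_i,v_i$ on the $R^i$-axes.

Put $I_s=\langle v_i,\p_i^su_i\rangle$, and suppose that $I_t\equiv0$ for $t<s$. For $j\ne i$, induction using (7) gives
\[
\langle v_j,\p_i^su_i\rangle=(z_j-z_i)\p_i^s\beta_{ji},\qquad
\p_j\p_i^su_i\equiv(\p_i^s\beta_{ji})u_j \pmod{u_i,\dots,\p_i^{s-1}u_i}.\tag{14}
\]
Hence
\[
\p_jI_s=\beta_{ij}\langle v_j,\p_i^su_i\rangle+(\p_i^s\beta_{ji})\langle v_i,u_j\rangle=0 .
\]
So (8) holds everywhere if it holds on the axes. Differentiating (8), we see that $\langle\p_i^tv_i,\p_i^su_i\rangle$ vanishes for $s+t<d-1$ and equals $\pm1$ for $s+t=d-1$. Thus (8) forces the Wronskian of $u_i$ to be nonzero, and it then determines $v_i$.

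Introduce operators of Zakharov--Mikhailov type \cite{ZM},
\[
D_i=\p_i+\frac{U_i}{z-z_i},\qquad U_i=u_i\otimes v_i .
\]
They commute if and only if $\p_iU_j=[U_i,U_j]/(z_i-z_j)$ for $i\ne j$, and this follows from (7). Let $G(R,z)$ solve $\p_iG=GU_i/(z-z_i)$ with $G(0,z)=1$. Then $G(R,\infty)=1$.

Take $C=\PP^1$, $P_i=z_i$, $O=\infty$ and $E=\mathcal O(-\infty)^d$. Sections of $E$ are vector functions vanishing at $\infty$, and their value in $E|_O$ is the coefficient of $z^{-1}$. At $P_i$ use the frame $\epsilon_{d-1-s}=\p_i^su_i(0)$, and consider
\[
\Psi=G\cdot(\p_i^{d-1}u_i,\dots,\p_iu_i,u_i).
\]
By (14), for $j\ne i$ the operator $D_j$ preserves the osculating flag of $u_i$ at $z=z_i$. By (8), $D_i\p_i^su_i=\p_i^{s+1}u_i$ for $s<d-1$, and $D_i\p_i^{d-1}u_i=\p_i^du_i+u_i/(z-z_i)$. So Lemma 2 applies to $\Psi$ and supplies the functions (c).

For generic flags and forms, Lemma 4 shows that these data are nondegenerate, with period lattice $dQ$. The section $Gu_j/(z-z_j)$ lies in $H_{-e_j}$ and has value $u_j$ at $O$. Therefore $\lambda^j=\ell_1(u_j)/\ell_0(u_j)$. \qed

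\medskip\noindent
{\bf Proof of part 2.} Take the $kQ$-minimal data of the family. Then $k=dk'$ for an integer $k'$. We first show that $C=\PP^1$.

The functions $f_{k'(e_i-e_1)}$ are sections of $\mathcal O(k'P_1)$ with divisors $k'P_i$. By minimality they map $C$ birationally onto a curve of degree $k'$ spanning some $\PP^r$. If $r=k'$, the image is a rational normal curve and $C=\PP^1$. This is always so when $k'\le2$.

Suppose that $s=k'-r\ge1$, so that $r\ge2$. Let $g$ be the geometric genus. Each $P_i$ is an inflection point of weight at least $s$, so the Pl\"ucker formula \cite{ACGH} gives
\[
ns\le(r+1)\bigl(k'+r(g-1)\bigr).\tag{15}
\]
Let $b$ be the remainder of $k'-1$ modulo $r-1$, and note that $b\le s$. Castelnuovo's bound \cite{ACGH} states that $2(r-1)g\le(k'-1-b)(s+b)$. Equivalently,
\[
2(r-1)(g-1)\le k'(s-1)+(b-1)(r-2-b).
\]
The right side is at most $(s-1)(k'+r-2)$, and $r(k'+r-2)\le2(r-1)k'$. Hence $r(g-1)\le k'(s-1)$. Now (15) gives $n\le(r+1)k'\le k^2$. So this case does not occur when $n>k^2$.

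For $k=3$ this case means that $d=1$ and that $C$ is singular and maps birationally onto a plane cubic. Then $\Pic^0C$ is $\C^*$ or $\C$. The $n$ classes $P_i-P_1$ are distinct and are killed by $3$, so $n\le3$.

Thus $C=\PP^1$ in all the cases of the theorem, and $d\ge2$ because $O$ is smooth. Put $O=\infty$ and $P_i=z_i$. By (N1), both $E$ and its regluings are isomorphic to $\mathcal O(-\infty)^d$. So there is a unique matrix $G(R,z)$, holomorphic and invertible on $C^\circ$, such that $G(R,\infty)=1$ and $\Phi_i^{-1}G$ is holomorphic and invertible at each $z_i$. By Liouville's theorem,
\[
G^{-1}\p_iG=\frac{U_i}{z-z_i},\qquad h_j\psi_{-e_j}=\frac{Gu_j}{z-z_j}
\]
for some $U_i(R)$ and $u_j(R)$. Here $h_j$ are Lam\'e coefficients, $\p_i\ln h_j=a_{ji}$. Since $\p_i$ lowers the order at $P_i$ by one, the image of $U_i$ is spanned by $u_i$. Thus $U_i=u_i\otimes v_i$.

Put $\beta_{ij}=\p_ih_j/h_i$. Equation (12) becomes
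\[
D_i\frac{u_j}{z-z_j}=\beta_{ij}\frac{u_i}{z-z_i}.
\]
Its residues at $z_i$ and $\infty$ give the third and the first equations in (7). The second follows from $[D_i,D_j]=0$.

The section $\p_i^s(h_i\psi_{-e_i})$ has order $-1-s$. So $D_i^s\bigl(u_i/(z-z_i)\bigr)$ has a simple pole for $s<d$ and a double pole for $s=d$. This means that $I_0=\dots=I_{d-2}=0$ and $I_{d-1}\ne0$. As shown above, $I_{d-1}$ depends only on $R^i$. A change $R^i\to\tilde R^i$, with $u_i$ multiplied by $dR^i/d\tilde R^i$, preserves (7) and multiplies $I_{d-1}$ by $(dR^i/d\tilde R^i)^d$. So we can make $I_{d-1}=1$, which gives (8). \qed

\medskip\noindent
{\bf Proof of part 3.} Here $d=2$, so $\ell_0,\ell_1$ is a basis of the dual of $E|_O$. By Lemma 3 the period lattice is $2Q$. In this basis $u_i=h_i(1,\lambda^i)$, and (8) gives $\langle v_i,\cdot\rangle=\det(u_i,\cdot)/\det(u_i,\p_iu_i)$. Substitution into (7) yields (9). \qed

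\section{Small families. Three-component systems}

In this section $\Gamma$ is the whole period lattice and the data are $\Gamma$-minimal, unless we construct them. Since $\lambda_p\ne\lambda_{p+e_i-e_j}$, the lattice $\Gamma$ contains no root. Hence $N\ge n$. Every $N\ge n$ is attained by (10) with $\zeta_j=\exp(2\pi\sqrt{-1}\,j/N)$.

\begin{lemma}
A family of rank one whose curve has arithmetic genus at most one is exponential. In particular, $Q/\Gamma$ is cyclic.
\end{lemma}

\begin{proof}
The curve is singular at $O$, and $Q/\Gamma$ is a nontrivial finite subgroup of $\Pic^0C$. So $C$ is $\PP^1$ with $0$ and $\infty$ glued into the node $O$. If $P_i=z_i$, then $\Pi=\{\mu:\prod z_i^{\mu_i}=1\}$, so the ratios $z_i/z_j$ are roots of unity.

The sheaf $E$ is not locally free at $O$, so it is the direct image of $\mathcal O(-\infty)$. After a change of Riemann invariants, $\psi_{-e_j}$ is proportional to
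\[
\frac1{z-z_j}\exp\sum_i\frac{R^i}{z-z_i}.
\]
The ratio of its values at $0$ and $\infty$ is $-z_j^{-1}\exp(-\sum R^i/z_i)$. The velocity $\lambda^j$ is a fixed fractional linear function of this ratio.
\end{proof}

\noindent
{\bf Proof of part 1 of Theorem 3.} Let $N\le\binom n2+1$. If $d\ge2$, then $N\ge2^{n-1}$. This forces $n=3$ and $\Gamma=2Q$.

Let $d=1$. The $\binom{n+1}2$ divisors $P_i+P_j$, $i\le j$, fall into at most $N$ linear equivalence classes. Two of them in the same class have disjoint supports, because $\Gamma$ contains no root. So a class contains at most $n$ of them.

Suppose that at most one class contains more than one divisor. Then $N\ge\binom{n+1}2-(n-1)=\binom n2+1$. Equality requires all $2P_i$ to be equivalent, that is, $2Q\subset\Gamma$. By Theorem 2 this gives $\Gamma=2Q$ and $d=2$, a contradiction.

Hence two different classes each define a morphism $C\to\PP^1$ of degree two. The resulting map to $\PP^1\times\PP^1$ is birational onto its image. Otherwise the image would have type $(1,1)$, and the two classes would coincide. So the image has type $(2,2)$, and $C$ has arithmetic genus at most one. Lemma 5 applies. \qed

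\medskip\noindent
{\bf Proof of part 2.} Let $n=3$ and let $\Gamma$ contain no root. Write $\Gamma=a\Gamma'$ with $a$ maximal. Then $Q/\Gamma'$ is cyclic, of order $b$ say, and $Q/\Gamma\cong\Z/a\times\Z/ab$.

A character $\omega$ of $Q$ of finite order that is nontrivial on every root has the form $\omega(\mu)=\prod z_i^{\mu_i}$, with distinct roots of unity $z_i$. Gluing $0$ to $\infty$ on $\PP^1$, with $P_i=z_i$, gives a curve with $\Pi=\ker\omega$.

Suppose first that $\Gamma'$ contains no root. If $a=1$, the lattice $\Gamma$ is realised by (10). If $a\ge2$, apply Lemma 4 with $d=a$ to the nodal curve with $\Pi=\Gamma'$. If $\Gamma'=Q$, then $a\geq2$, and we apply Lemma 4 to $\PP^1$.

In the remaining case $a,b\ge2$ and, after renumbering, $\Gamma$ is generated by $a(e_1-e_2)$ and $ab(e_1-e_3)$. Let $\eta$ be a primitive root of unity of order $ab$, and put
\[
\omega_s(e_1-e_2)=\eta^b,\qquad \omega_s(e_1-e_3)=\eta^s .
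\]
Then $\ker\omega_s\cap\ker\omega_{s+1}=\Gamma$. Both characters are nontrivial on all roots if we take $s=1$ for $b\ge3$, and $s=3$ for $b=2$, $a\ge3$.

For each of these two characters, move the $z_i$ to three fixed points $P_i$ by a fractional linear map. Then $0,\infty$ go to a pair of points symmetric in the circle through the $P_i$, and this pair determines the character up to inversion. The two pairs are disjoint. Otherwise they would coincide by symmetry, and $Q/\Gamma$ would be cyclic. Gluing each pair gives a curve $C$ with two nodes and $\Pi=\Gamma$.

Let $O$ be one of the nodes, and let $\pi:C'\to C$ separate its preimages $O_1,O_2$. Put $E=\pi_*\mathcal L$, with $\mathcal L$ a general line bundle on $C'$ with $\chi=0$. Apply ($*$) to the sheaves $\mathcal L_m$ for $|m|=0$ and $\mathcal L_q(-O_1-O_2)$ for $|q|=-2$. It shows that the data are nondegenerate for generic $\ell_0,\ell_1$.

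By Lemma 3, a period $\gamma$ gives an invertible function $\theta$ on $C'\setminus\{P_1,P_2,P_3\}$ with orders $\gamma_i$. It preserves $\ell_0$ and $\ell_1$, so $\theta(O_1)=\theta(O_2)=1$. Thus $\theta$ descends to $C$, and $\gamma\in\Pi$. The period lattice is exactly $\Gamma$.

Finally let $a=b=2$, that is, $Q/\Gamma\cong\Z/2\times\Z/4$. A sublattice of index two contains a root, so $\Gamma$ has the generators given above. Suppose that $\Gamma$ is the period lattice of a family, which must have rank $1$ or $2$.

If $d=2$, then $\Pi=\Gamma'$ contains a root. So $C$ has a function of degree one, $C=\PP^1$ and $\Pi=Q$, a contradiction.

If $d=1$, the functions $X=f_{2(e_2-e_1)}$ and $Y=f_{4(e_3-e_1)}$ generate the function field and have poles only at $P_1$. Since $X$ has degree two, $Y$ is not a polynomial in $X$. Subtracting a suitable polynomial in $X$ from $Y$ leaves a pole of order $1$ or $3$. So there is at most one Weierstrass gap at $P_1$, and $C$ has arithmetic genus at most one. By Lemma 5 the group $Q/\Gamma$ is cyclic, again a contradiction. \qed

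\end{document}
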